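\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\ESat}{\ensuremath{\mathsf{EdgeSat}}}
\newcommand{\VNeigh}{\ensuremath{\mathsf{VertexNeigh}}}
\newcommand{\kv}{\kappa_v}
\newcommand{\ke}{\kappa_e}
\newcommand{\runin}[1]{\medskip\noindent\underline{#1}}

\title{Bidegenerate Hypergraphs Are Piecewise of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a hypergraph $H$ and a Boolean condition on $t$ of its vertices, one would like to count, sample, or list the hyperedges that meet the condition. Bressan, Clemente, Fumagalli, Paul-Pena, and Seshadhri proved that, if $H$ is $\kappa$-bidegenerate, this takes time $O(\kappa\log^{t+2}\size H)$ after preprocessing in time $O(\size H\kappa^{t-1}\log^{t+2}\size H)$.

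We give a short, self-contained proof that also saves a logarithmic factor in the preprocessing. It rests on one observation. After the hyperedges are reordered, each row of the incidence matrix consists of $O(\kappa+\log\size H)$ pieces, and each piece is constant or is copied from a row of one fixed hypergraph of rank at most $\kappa$. Queries then reduce to binary searches in a single sorted array. Short additional arguments cover queries of any length and neighborhood queries, and show that counting and sampling need only two logarithmic factors, whatever the value of $t$.
\end{abstract}

\section{Introduction}

\noindent{\em\underline{AI Methodology:} This note and its proofs were produced by an AI system. Ideas taken from earlier work are attributed in Section~\ref{sec:related}.}

\medskip
Let $H=(V,E)$ be a hypergraph with $n$ vertices and $m$ edges, where different edges may contain the same vertices. Its incidence matrix $M$ has $M[v,e]=1$ exactly when $v\in e$, and $\size H$ is the number of ones in $M$. Bressan et al.~\cite{BCFPS} express many questions about $H$ through two primitives and their transposes.
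\begin{itemize}
\item \ESat: the query is a Boolean formula $\varphi$ in the variables $x_v$, $v\in V$. A set of vertices satisfies $\varphi$ if its indicator vector does. The solutions are the edges that satisfy $\varphi$.
\item \VNeigh: the query is a vertex $v$. The solutions are the vertices that share an edge with $v$.
\end{itemize}
Vertices and edges carry nonnegative integer weights. \emph{Counting} returns the total weight of the solutions, and \emph{sampling} draws a solution in proportion to its weight. \emph{Enumeration} lists each solution once with constant delay; its query time is the time spent before the listing begins.

These problems are easy when all edges are small, because the index can treat each edge separately. The main theorem of~\cite{BCFPS} solves \ESat\ on a much larger class, in which both edges and degrees can be huge. Can the larger class be reduced to the easy case?

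\subsection{Results}

\paragraph{The sparsity measure.} The class is defined as follows.

\begin{definition}[\cite{BCFPS}]
Call $H$ \emph{$(\kv,\ke)$-bidegenerate} if each nonempty submatrix of $M$ whose rows are distinct and whose columns are distinct has a row with at most $\kv$ ones or a column with at most $\ke$ ones. When $\kv=\ke=\kappa$, call it \emph{$\kappa$-bidegenerate}.
\end{definition}

Throughout, $H$ is $(\kv,\ke)$-bidegenerate with $\kv,\ke\ge1$. As in~\cite{BCFPS}, the size is taken to dominate $n$ and $m$: we assume there are no empty edges or isolated vertices, and that $\size H\ge2$. Identifiers and sums of weights fit in a machine word. When $t$ is fixed, a formula on $t$ variables has constant size. The only randomness used is for drawing samples.

\paragraph{Solving the primitives.} Our aim is a simple proof of the next theorem.

\begin{theorem}\label{thm:main}
Fix $t\ge1$. Counting, sampling, and enumeration for \ESat\ formulas on at most $t$ variables are possible within these bounds.
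\begin{itemize}\itemsep0pt
\item Preprocessing: $O(\size H\,\ke^{t-1}\log^{t+1}\size H)$.
\item Query time: $O((\kv+\log\size H)\log^{t+1}\size H)$, which is $O(\kv\log^{t+2}\size H)$.
\end{itemize}
\end{theorem}

This contains the main theorem of Bressan et al.\ \cite[Theorem~1.2]{BCFPS} and its two-parameter form \cite[Corollary~4.2]{BCFPS}. Their preprocessing bound has exponent $t+2$.

\paragraph{Further applications.} The same tools give the other two upper bounds stated in their introduction \cite[Theorems~1.3 and~1.4]{BCFPS}. In the second, the delay improves from logarithmic to constant.

\begin{theorem}\label{thm:any}
Counting, sampling, and enumeration for \ESat\ formulas $\varphi$ of any length are possible with preprocessing time $2^{O(\ke)}\size H\log^{\ke+1}\size H$ and query time $\kv2^{O(\ke+|\varphi|)}\log^{\ke+2}\size H$.
\end{theorem}

\begin{theorem}\label{thm:neigh}
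Counting, sampling, and enumeration for \VNeigh\ are possible with preprocessing time $\ke\size H\log^{O(\kv)}\size H$ and query time $\log^{O(\kv)}\size H$.
\end{theorem}

If enumeration is not required, the exponent of the logarithm stops growing altogether.

\begin{theorem}\label{thm:count}
Counting and sampling for \ESat\ are possible within these bounds.
\begin{itemize}\itemsep0pt
\item For fixed $t$: preprocessing $O(\size H\,\ke^{t-1}\log^2\size H)$ and query time $O(\kv\log^2\size H)$.
\item For any length: preprocessing $2^{O(\ke)}\size H\log^2\size H$ and query time $\kv\ke2^{O(|\varphi|)}\log^2\size H$.
\end{itemize}
\end{theorem}

We do not recover every refinement in~\cite{BCFPS}. Their peeling step is faster by a factor $\sqrt{\log\size H}$, and they obtain sharper logarithmic factors for some special queries and in their detailed bound for \VNeigh. We do not treat their lower bounds.

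\subsection{Related work}\label{sec:related}

The only earlier proof that we know is the one in~\cite{BCFPS}. It records a peeling process in two forests, using an external data structure for set equality, and extracts a two-sided interval representation. A formula is then rewritten as disjoint partial match queries. Their solutions are divided into ``easy'' edges, found through a niceness property of the representation, and ``hard'' edges, found by box stabbing in $t+2$ dimensions.

From that paper we keep the peeling rule, which extends that of Matula and Beck~\cite{MB}, and the idea of ordering merged classes as intervals. For \VNeigh\ we also keep their division of a neighborhood into two parts, and their observation that an interval lies wholly in one part. Our proof of Theorem~\ref{thm:main} needs no forests, vertex ordering, niceness, partial match queries, or distinction between easy and hard edges.

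Eliminating near-twins, with the survivor representing the merged class, also underlies the signed tree models of Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ}. Bonnet, Geniet, Kim, and Moon~\cite{BGKM} turn such models into interval representations for shortest path problems.

Our remaining tools are classical, and we prove what we use. Union by size is textbook material~\cite{AHU}. Testing equality of sets through shared names for subtrees goes back to Pugh and Teitelbaum~\cite{PT} and Sundar and Tarjan~\cite{ST}. Using binary prefixes as keys is the dyadic decomposition behind segment and range trees~\cite{dB}. Indexing small edges by their subsets is folklore, and is mentioned in~\cite{BCFPS}. The new ingredient is the reduction to bounded rank in Theorem~\ref{thm:rep}.

\subsection{Main ideas}

\noindent\underline{Peeling with leaders.}
When two classes of twins merge, let the leader of the larger class lead the union. A vertex then changes leader at most $\log_2 n$ times. An edge that is peeled off contains at most $\ke$ current leaders, and we call this set its sketch. Any vertex still present belongs to the edge exactly when its leader belongs to the sketch. So, if edges are ordered by peeling time, the row of $v$ copies the sketch rows of its few successive leaders until $v$ itself is peeled off. The rest of the row has at most $\kv$ runs of ones.

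\runin{Queries via one sorted array.}
A query on $H$ thus becomes a few queries on the sketches, each restricted to an interval of edges. Whether $u$ lies in a given sketch is decided by a prefix of the binary name of $u$. Each sketch has few deciding prefixes, and each vertex has few prefixes. We tabulate the former and try all of the latter.

\subsection{Manuscript organization}

Section~\ref{sec:rep} gives the reduction, and Section~\ref{sec:fixed} completes the proof of Theorem~\ref{thm:main}. The other theorems are proved in Sections~\ref{sec:any} and~\ref{sec:neigh}, on which the main proof does not depend.

\section{Bidegeneracy and piecewise representations}\label{sec:rep}

Put $\ell=\lceil\log_2(2\size H)\rceil$, and name the vertices and edges by distinct $\ell$-bit strings. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

\begin{definition}
A \emph{piecewise representation} of $H$ consists of an ordering of $E$, a \emph{sketch} $A(e)\subseteq e$ for each edge $e$, and, for each vertex $v$, a partition of the ordering into labeled intervals, the \emph{pieces} of $v$. Every edge $e$ in a piece of $v$ must satisfy
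\[
M[v,e]=\begin{cases}
c&\text{if the label is a constant }c\in\{0,1\},\\
[u\in A(e)]&\text{if the label is a vertex }u.
\end{cases}
\]
\end{definition}

For example, replace each vertex of a graph by many copies. The sketch of an edge can consist of the first copy of each endpoint. Every vertex then needs just one piece, labeled by its first copy.

\begin{theorem}\label{thm:rep}
In time $O(\size H\ell^2)$ one can compute a piecewise representation in which every sketch has size at most $\ke$ and every vertex has at most $2\kv+\ell+2$ pieces.
\end{theorem}

\begin{corollary}\label{cor:reduce}
Given a formula $\varphi$ on $r\geq 1$ variables, the ordering can be split into $O(r(\kv+\ell))$ intervals $I$, each with a formula $\psi_I$ on at most $r$ variables and no longer than $\varphi$, such that
\[
e\in I\text{ satisfies }\varphi\quad\Longleftrightarrow\quad A(e)\text{ satisfies }\psi_I .
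\]
Each pair $(I,\psi_I)$ is computed in time $O(|\varphi|)$.
\end{corollary}
\begin{proof}
Cut the ordering at all piece boundaries of the $r$ query vertices. On each resulting interval, replace $x_v$ by $c$ or by $x_u$, according to the label of $v$ there.
\end{proof}

We now prove Theorem~\ref{thm:rep}.

\subsection{The algorithm}

Call both vertices and edges \emph{nodes}; $V$ and $E$ are the two \emph{sides}. We maintain a set of \emph{leaders}, each of which owns a list $L(x)$ containing itself. At first every node $x$ is a leader and $L(x)=(x)$. Let $\Gamma(x)$ be the set of current leaders incident with $x$ in $H$. While a leader remains, do one of the following.
\begin{itemize}
\item \emph{Merge.} If two leaders $x,y$ on the same side have $\Gamma(x)=\Gamma(y)$, name them so that $|L(x)|\ge|L(y)|$. Append $L(y)$ to $L(x)$, and remove $y$ from the leaders.
\item \emph{Retire.} Otherwise choose a leader $x$ that is a vertex with $|\Gamma(x)|\le\kv$ or an edge with $|\Gamma(x)|\le\ke$. Append $L(x)$ to the output ordering of its side, and remove $x$ from the leaders. We say that the nodes of $L(x)$ \emph{retire}. The current lists $L(y)$, $y\in\Gamma(x)$, are the \emph{blocks} of each of these nodes. If $x$ is an edge, set $A(e)=\Gamma(x)$ for all $e\in L(x)$.
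\end{itemize}
When no merge is possible, the leaders index a submatrix with distinct rows and distinct columns, so the required $x$ exists by bidegeneracy. (If all leaders are on one side, any of them will do.) For a $\kappa$-bidegenerate input one can take $x$ with $|\Gamma(x)|$ smallest, so $\kappa$ need not be known. If only $\kv$ is known, take an eligible vertex when there is one, and otherwise an edge with $|\Gamma(x)|$ smallest.

\subsection{Correctness}

For a node $z$ that has not retired, let $\hat z$ be the leader whose list contains $z$. At all times,
\begin{equation}\label{eq:inv}
M[v,e]=M[\hat v,\hat e]\qquad\text{for all unretired }v\in V,\ e\in E.
\end{equation}
This is true at the start. A merge replaces a leader by another with the same incidences to leaders, so it preserves the right-hand side. A retirement changes the leader of no remaining node.

Lists are only ever concatenated. Hence each block is an interval of the final ordering of its side, and its members retire in the same step. Applying~\eqref{eq:inv} just before $z$ retires shows that
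\begin{equation}\label{eq:blocks}
\text{the blocks of $z$ partition the nodes that are incident with $z$ and retire after $z$.}
\end{equation}
Each leader lies in its own list, so in particular $A(e)\subseteq e$. By the choice of $x$ we have $|A(e)|\le\ke$.

Fix a vertex $v$. The edges retiring after $v$ form a suffix of the ordering. By~\eqref{eq:blocks}, the ones of row $v$ in this suffix form at most $\kv$ intervals. The suffix therefore splits into at most $2\kv+1$ constant pieces.

Now let $e$ retire before $v$, at a moment when $\hat v=u$. By~\eqref{eq:inv},
\[
M[v,e]=M[u,\hat e]=[u\in A(e)].
\]
So the edges that retire while $\hat v=u$ form a piece with label $u$. Whenever $\hat v$ changes, the list containing $v$ at least doubles in length. There are thus at most $\ell+1$ such pieces, as required.

\subsection{Running time}

Store a block by its first and last nodes. By~\eqref{eq:blocks}, a node has no more blocks than incidences, so all blocks and sketches take $O(\size H)$ words. At each merge of vertices, walk through the shorter list, and record for each member its new leader and the number of edges retired so far. This costs $O(n\ell)$ in total. Sorting the blocks then yields all pieces in time $O(\size H\ell)$.

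It remains to detect equal sets $\Gamma(x)$. We give integer names to sets $S$ of $j$-bit strings. For $j=0$ the name is $|S|$. For $j>0$, split $S$ according to the first bit and drop that bit, obtaining $S_0$ and $S_1$. The name of $S$ is the serial number of the pair $(\mathrm{name}(S_0),\mathrm{name}(S_1))$ among all pairs met so far, where $(0,0)$ has number $0$. By induction on $j$, the empty set has name $0$, and two sets of $j$-bit strings have the same name exactly when they are equal.

Keep the pairs both in an array indexed by serial number and in a balanced search tree. Inserting or deleting one string affects only one of $S_0,S_1$. The new name of a set of $\ell$-bit strings is therefore found by $O(\ell)$ lookups, in time $O(\ell^2)$.

We maintain the name and size of $\Gamma(x)$ for each leader $x$. Search trees group the leaders by side and name, track the groups with at least two members, and order each side by $|\Gamma(x)|$. They supply the next step in time $O(\ell)$. When a leader is removed, we scan its incidence list and delete it from the sets $\Gamma$ of the leaders found there. Each incidence causes at most two insertions and two deletions, so the total time is $O(\size H\ell^2)$. This proves Theorem~\ref{thm:rep}.\qed

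\section{\ESat\ with fixed query size}\label{sec:fixed}

We use two elementary notions.

\runin{Tables.}
A \emph{table} is an array of records (key, item), where the items come from an ordered, weighted set. It is sorted by key and then by item, and stored with the prefix sums of the weights. A \emph{slice} consists of the records with a given key whose items lie in a given interval. It is contiguous, and two binary searches locate it.

Suppose a list of slices contains each solution of a query once, and nothing else. To count, add the weights of the slices. To sample, choose a slice in proportion to its weight and binary search its prefix sums. To enumerate, discard the empty slices and scan the others. So it suffices to find such a list.

\runin{Deciding prefixes.}
Let $S$ be a set of $\ell$-bit strings. Grow a binary tree from the empty string by giving children $p0$ and $p1$ to every proper prefix $p$ of a member of $S$. Let $\Lambda(S)$ be the set of leaves. There are at most $\ell|S|$ internal nodes, so $|\Lambda(S)|\le\ell|S|+1$. Following an $\ell$-bit string $u$ down from the root shows that
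\begin{equation}\label{eq:trie}
\text{$u$ has exactly one prefix $p$ in $\Lambda(S)$, and $[u\in S]=[p\in S]$.}
\end{equation}
Indeed, if either $u$ or $p$ lies in $S$, then $p=u$.

\subsection{The algorithm}

\noindent\underline{Preprocessing.}
Compute the representation of Theorem~\ref{thm:rep}. Build one table that has, for every edge $e$ and every $(p_1,\dots,p_t)\in\Lambda(A(e))^t$, a record with item $e$ and key
\[
(p_1,\dots,p_t,\,b_1,\dots,b_t),\qquad\text{where }b_i=[p_i\in A(e)].
\]

\runin{Query.}
Do the following for each pair $(I,\psi_I)$ of Corollary~\ref{cor:reduce}. List the vertices occurring in $\psi_I$ as $u_1,\dots,u_t$, padding arbitrarily, and view $\psi_I$ as a function of $t$ bits that ignores the padding. For every choice of prefixes $p_1,\dots,p_t$ of $u_1,\dots,u_t$, and every $b\in\{0,1\}^t$ with $\psi_I(b)=1$, take the slice with key $(p_1,\dots,p_t,b)$ and interval $I$.

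\subsection{Correctness}

Let $e\in I$. By~\eqref{eq:trie}, $e$ has exactly one record in which each $p_i$ is a prefix of $u_i$, and in this record $b_i=[u_i\in A(e)]$. So $e$ appears once in the chosen slices if $A(e)$ satisfies $\psi_I$, and does not appear otherwise. By Corollary~\ref{cor:reduce}, the slices contain exactly the solutions, each once.

\subsection{Running time}

Since $|A(e)|\le\min\{\ke,|e|\}$, the number of records is at most
\[
\sum_{e\in E}(\ell|A(e)|+1)^t=O(\size H\,\ke^{t-1}\ell^t).
\]
We may assume $\ke\le n$, so this is polynomial in $\size H$. Sorting therefore costs $O(\ell)$ per record, and a binary search costs $O(\ell)$. Together with Theorem~\ref{thm:rep}, the preprocessing takes time $O(\size H\ke^{t-1}\ell^{t+1})$.

A query has $O(\kv+\ell)$ intervals, each with at most $2^t(\ell+1)^t$ slices. It takes time $O((\kv+\ell)\ell^{t+1})$. This proves Theorem~\ref{thm:main}.\qed

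\section{Answering \ESat\ queries of any length}\label{sec:any}

\subsection{Proof of Theorem~\ref{thm:any}}

We exchange the roles of sketch and query: the table holds all prefixes, and the query builds the tree. We read $\ell$-bit strings as numbers.

\begin{lemma}\label{lem:order}
Let $k\ge1$, and let each of $s\le2^\ell$ ordered, weighted items carry a nondecreasing sequence of at most $k$ numbers of $\ell$ bits. In time $2^{O(k)}s\ell^{k+1}$ one can build a table with the following property. Given an interval $I$ of items and a set $R$ of $r$ numbers of $\ell$ bits, one can partition $I$ into slices in time $2^{O(k+r)}\ell^{k+1}$. The key of each slice determines, for all its items, how every entry of the sequence compares $(<,=,>)$ with every member of $R$.
\end{lemma}
\begin{proof}
For an item with sequence $(a_1,\dots,a_j)$, write a record with key $(p_1,\dots,p_j)$ for every choice of prefixes $p_i$ of $a_i$. There are at most $s(\ell+1)^k$ records, and sorting them fits the time bound.

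By~\eqref{eq:trie}, each item has exactly one record whose key consists of leaves from $\Lambda(R)$. The numbers that extend a leaf form an interval which is either a single member of $R$ or disjoint from $R$. Hence this key determines all the comparisons. Its leaves appear in left-to-right order, so it is specified by a multiset of at most $k$ leaves. The number of these multisets is at most
\[
\binom{\ell r+1+k}{k}=\prod_{i=1}^k\frac{\ell r+1+i}{i}\le\ell^k\binom{r+1+k}{k}\le2^{k+r+1}\ell^k .
\]
Look up each of them with the interval $I$, in time $O(k^2\ell)$ apiece.
\end{proof}

Apply the lemma to the edges, with the sorted sketches as sequences and $k=\ke$. For each pair $(I,\psi_I)$ of Corollary~\ref{cor:reduce}, let $R$ be the set of vertices occurring in $\psi_I$. The key of a slice determines $A(e)\cap R$, so we keep the slices on which $\psi_I$ is true. The query time is $(\kv+\ell)2^{O(\ke+|\varphi|)}\ell^{\ke+1}$, and Theorem~\ref{thm:any} follows.\qed

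\subsection{Proof of Theorem~\ref{thm:count}}

Here prefixes are unnecessary. Build a table with a record $(T,e)$ for every $T\subseteq A(e)$, keeping only those with $|T|\le t$ when $t$ is fixed. It has $O(\size H\ke^{t-1})$ records for fixed $t$, and at most $2^{\ke}m$ in general. Sorting them gives the preprocessing bounds.

Let $w(T,J)$ be the weight of the slice with key $T$ and interval $J$. For each pair $(I,\psi_I)$, expand $\psi_I$ as a multilinear polynomial $\sum_Tc_T\prod_{u\in T}x_u$ with integer coefficients. The solutions in any subinterval $J\subseteq I$ then have total weight
\begin{equation}\label{eq:ie}
\sum_Tc_T\,w(T,J).
\end{equation}
To count, add the values~\eqref{eq:ie} with $J=I$. To sample, draw an integer $\rho$ uniformly between $1$ and this total, and return the first edge at which the cumulative weight of solutions reaches $\rho$. The counts identify the interval $I$ containing that edge. A binary search inside $I$ finds it with $O(\ell)$ further evaluations of~\eqref{eq:ie}.

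For fixed $t$ there are $O(\kv+\ell)$ evaluations, each costing $O(\ell)$. In general there are $O(|\varphi|(\kv+\ell))$ evaluations, each costing $2^{O(|\varphi|)}(\ke+\ell)$.\qed

\section{Answering \VNeigh\ queries}\label{sec:neigh}

We prove Theorem~\ref{thm:neigh}. Number the vertices and the edges by the two output orderings of Section~\ref{sec:rep}. Let $B(u)$ be the union of the blocks of a vertex $u$. By~\eqref{eq:blocks}, it is the set of edges that contain $u$ and retire after $u$. Call neighbors $u,v$ \emph{late} if $B(u)\cap B(v)\neq\emptyset$, and \emph{early} otherwise.

\runin{Late neighbors.}
Apply Lemma~\ref{lem:order} to the vertices, with the sorted endpoints of the blocks of $u$ as the sequence of $u$, so that $k=2\kv$. For a query $v$, let $R$ be the set of endpoints of the blocks of $v$. Comparisons between endpoints determine whether $B(u)$ meets $B(v)$. The late neighbors of $v$ are therefore a disjoint union of slices, found in time $\ell^{O(\kv)}$. The table is built in time $n\ell^{O(\kv)}$.

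\runin{Early neighbors.}
Let $u\le v$ be early neighbors, and let $e$ contain both. If $e$ retired after $v$, it would lie in $B(u)\cap B(v)$. So $e$ retires before $v$, and by~\eqref{eq:blocks} the vertex $v$ lies in a block of $e$.

All members of a block of an edge $e\ni u$ are neighbors of $u$. They retire together, so they have the same set $B(\cdot)$. Hence they are all early or all late for $u$, and one test in time $O(\kv)$ tells which. It follows that the set $D(u)$ of early neighbors $v\ge u$ is a union of at most $\ke\deg(u)$ intervals, computable from the blocks of the edges containing $u$.

Make these intervals disjoint by sorting, and store them with cumulative weights. Together with the prefix sums of the vertex weights, this supports counting, sampling, and enumeration of $D(u)$.

Next, cut $D(u)\setminus\{u\}$ into disjoint dyadic intervals, using $O(\ell)$ for each of its intervals. A dyadic interval consists of all numbers with some prefix $p$; for each one, put the record $(p,u)$ into a second table. A vertex $u$ has exactly one record whose key is a prefix of $v$ if $u<v$ and $u$ is an early neighbor of $v$. Otherwise it has none. So the early neighbors smaller than $v$ form $\ell+1$ slices. The whole construction for early neighbors takes time $O(\ke\size H(\kv+\ell^2))$.

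The neighborhood of $v$ is the disjoint union of its late neighbors, the set $D(v)$, and these last slices. Treating $D(v)$ as one more slice proves Theorem~\ref{thm:neigh}.\qed

\end{document}
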